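\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A logarithmic saving for periodic points of quadratic polynomials in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a quadratic polynomial over a finite field of odd order $q$, not conjugate to $X^2$ or $X^2-2$. We show that $f$ has $O(q/\log q)$ periodic points, with an absolute implied constant. Thus these two classical examples are the only quadratic polynomials for which a positive proportion of a large field can be periodic. For $X^2+1$ over a prime field, this improves Heath-Brown's bound $O(q/\log\log q)$. We also show that the $n$th iterate of $f$ takes $(2+o(1))q/n$ values, as a random mapping would, whenever $n\to\infty$ and $n=o(\log q)$. No assumption is made on the orbit of the critical point, and the only point-counting input is Weil's theorem for curves.
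\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F_q$ is a finite field with an odd number $q$ of elements. An affine change of variable conjugates any quadratic polynomial over $F_q$ to one of the form $f=X^2+c$. We write $f^n$ for the $n$th iterate of $f$, and call $a\in F_q$ periodic if $f^n(a)=a$ for some $n\geq1$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $c\in F_q\setminus\{0,-2\}$, then $X^2+c$ has at most $Cq/\log q$ periodic points in $F_q$, and each of its forward orbits in $F_q$ has at most $Cq/\log q$ elements.
\end{theorem}

The problem goes back to Pollard's rho method \cite{Po}, which rests on the expectation that $X^2+c$ behaves like a random mapping when $c\neq0,-2$. It is already difficult to show that most points are not periodic. Results of this kind, under hypotheses on the Galois groups of the iterates, were obtained by Juul, Kurlberg, Madhu and Tucker \cite{JKMT}; see also Shao \cite{Sh}. In 2017 Heath-Brown \cite{HB} proved the bound $O(p/\log\log p)$ for $X^2+1$ over the prime field $F_p$. Juul \cite{Ju} obtained savings of the same strength for rational maps with large iterated Galois groups, and Garton \cite{Ga} studied averages over all polynomials of a given degree. For a fixed quadratic polynomial not conjugate to $X^2-2$, Bridy, Jones, Kelsey and Lodge \cite{BJKL} showed that the proportion of periodic points in $F_{q^m}$ has limit inferior zero as $m\to\infty$.

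Theorem \ref{thm:main} shows that the proportion tends to zero along every sequence of fields, uniformly in $c\neq0,-2$. Neither excluded value can be admitted (see Section \ref{sec:examples}), so this settles the qualitative problem for quadratic polynomials. The random mapping heuristic suggests that there are typically only about $q^{1/2}$ periodic points, and we do not obtain any power saving.

Like the papers above, we bound the periodic points by bounding the image of an iterate. We write $\mathbb E_a$ and $\mathbb P_a$ for the average and the probability with respect to a uniformly chosen $a\in F_q$. The notations $A\lesssim B$ and $A=O(B)$ mean that $|A|\leq CB$ for an absolute constant $C$. Any dependence of the constant on a parameter is shown by a subscript.

\begin{theorem}\label{thm:image}
Let $f=X^2+c$ with $c\in F_q\setminus\{0,-2\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
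\item If $1\leq n\leq\frac1{30}\log_2q$, then $|f^n(F_q)|\lesssim q/n$.
\item If $n\to\infty$ and $n/\log q\to0$, then, uniformly in $c$,
$$
|f^n(F_q)|=(2+o(1))\frac qn.
$$
\end{enumerate}
\end{theorem}

The constant $2$ is the one found for random mappings by Flajolet and Odlyzko \cite{FO}. Heath-Brown \cite{HB} proved an asymptotic formula for $|f^n(F_q)|$ when $0,f(0),\dots,f^n(0)$ are distinct. His error term is doubly exponential in $n$, as is the degree of the splitting field of $f^n(X)-t$, and this restricts $n$ to be $O(\log\log q)$. We never count points on the curve attached to that splitting field. Instead we use a sieve which involves only curves of degree $2^{O(n)}$.

\begin{lemma}\label{lem:reduce}
Theorem \ref{thm:image} implies Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
By enlarging $C$ we may assume that $q\geq2^{30}$. Take $n=\lfloor\frac1{30}\log_2q\rfloor$. The set $f^n(F_q)$ contains every periodic point, and it contains all but at most $n$ points of any forward orbit. By part (i), we have $n+|f^n(F_q)|\lesssim q/\log q$.
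\end{proof}

\section{Attribution and Use of Artificial Intelligence}

This paper, including its proofs, was written by an artificial intelligence system. Several of its ingredients come from earlier work.

Bach \cite{Ba} applied Weil's theorem to curves describing collisions of orbits, and Heath-Brown \cite{HB} used it to compute the moments of the fiber sizes of $f^n$. The use of the Galois action on the tree of preimages goes back to Odoni \cite{Od}. Our decomposition of a fiber along one distinguished orbit is the spine decomposition of a size-biased branching process, as in Lyons, Pemantle and Peres \cite{LPP}. Our majorant combines Selberg's square weights with the division into blocks used in the Brun--Hooley sieve \cite{FH}.

The groups in Section \ref{sec:proof} were determined by Pink \cite{Pi}, although we do not need his description. Shrinking supports by taking commutators is a standard device in the theory of branch groups \cite{Gr}. Lemma \ref{lem:local} is related to the mixing property of self-similar groups which Fari\~na-Asategui and Radi \cite{FR} use to study fixed-point proportions.

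\section{Reduction to a moment estimate}

For the next two sections we fix $f=X^2+c$ with $c\neq0,-2$. For $a\in F_q$ and $j\geq0$, put
$$
Y_j(a):=|\{z\in F_q: f^j(z)=-f^j(a)\}|,
$$
and, for a given $n\geq1$, put
$$
W(a):=1+\sum_{0\leq j<n}Y_j(a).
$$
Suppose that $z\neq a$ and $f^n(z)=f^n(a)$. At the last index $j$ for which $f^j(z)\neq f^j(a)$, we must have $f^j(z)=-f^j(a)$. Hence the fiber of $f^n$ containing $a$ has at most $W(a)$ elements. It has exactly $W(a)$ elements unless $f^j(a)=0$ for some $j<n$, which happens for fewer than $2^n$ values of $a$. Summing the reciprocal of the fiber size over $a$ counts the fibers, so
\begin{equation}\label{eq:image}
q\,\mathbb E_a[1/W(a)]\leq|f^n(F_q)|\leq q\,\mathbb E_a[1/W(a)]+2^n.
\end{equation}

We therefore need to show that $W$ is rarely much smaller than $n$. The information required is contained in the next proposition, whose proof is given in Section \ref{sec:proof}.

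\begin{proposition}\label{prop:model}
There are bounded random variables $Z_0,Z_1,\dots$, depending on $q$ and $c$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $n,k\geq1$ and $0\leq j_1,\dots,j_k<n$,
$$
\mathbb E_a[Y_{j_1}(a)\cdots Y_{j_k}(a)]
=\mathbb E[Z_{j_1}\cdots Z_{j_k}]+O\left(2^{2n+j_1+\dots+j_k}q^{-1/2}\right).
$$
\item For each $M\geq0$, the family $(Z_j)_{j<M}$ is independent of the family $(Z_j)_{j\geq M+4}$.
\item Let $0\leq M<N$ and $k\geq1$, and put $\beta=1-M/N$. Then
$$
\mathbb E\Big[\Big(\frac2N\sum_{M\leq j<N}Z_j\Big)^k\Big]
=k!\,\beta\,\big(2+(k-1)\beta\big)+O_k(1/N).
$$
\end{enumerate}
\end{proposition}

We use this to bound the lower tail of $W$. It is essential that the exponent below exceeds $1$.

\begin{lemma}\label{lem:tail}
If $1\leq n\leq\frac1{30}\log_2q$ and $w\geq1$, then
$$
\mathbb P_a[W(a)\leq w]\lesssim(w/n)^{1.05}.
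$$
\end{lemma}

\begin{proof}
For each power of two $N\geq16$, define
$$
V_N(a):=\frac2N\sum_{N/2+4\leq j<N}Y_j(a),
\qquad
U_N:=\frac2N\sum_{N/2+4\leq j<N}Z_j.
$$
By (b), the variables $U_N$ are mutually independent. By (c), with $\beta=\frac12-\frac4N$, the first four moments of $U_N$ are $1,\frac52,9,42$, up to errors $O(1/N)$. Let
$$
Q(t):=1-\frac45t+\frac19t^2,
\qquad\text{so that}\qquad
Q(t)^2=1-\frac85t+\frac{194}{225}t^2-\frac8{45}t^3+\frac1{81}t^4.
$$
Then
$$
\mathbb E[Q(U_N)^2]=1-\frac85+\frac{97}{45}-\frac85+\frac{14}{27}+O(1/N)=\frac{64}{135}+O(1/N).
$$
Since $\frac{64}{135}<0.48<2^{-1.05}$, there is an absolute constant $N_0\geq16$ such that
\begin{equation}\label{eq:block}
\mathbb E[Q(U_N)^2]\leq2^{-1.05}\qquad\text{for }N\geq N_0.
\end{equation}

Let $\mathcal N$ be the set of powers of two in $[N_0w,n]$. If $\mathcal N$ is empty, then $n\leq2N_0w$ and the lemma is trivial. Otherwise
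$$
\log_2(n/w)-O(1)\leq|\mathcal N|\leq\log_2n.
$$
Suppose that $W(a)\leq w$. Then $0\leq V_N(a)\leq2w/N$ for every $N\in\mathcal N$, and these upper bounds add up to at most $4/N_0\leq\frac14$. As $Q(t)\geq1-t$ for $t\geq0$, the product of the numbers $Q(V_N(a))$ is at least $\frac34$. Therefore
\begin{equation}\label{eq:sieve}
\mathbb P_a[W(a)\leq w]\leq2\,\mathbb E_a\Big[\prod_{N\in\mathcal N}Q(V_N(a))^2\Big].
\end{equation}

Expand the product as a polynomial in the $Y_j$. The coefficients of the linear form $V_N$ add up to at most $1$. Hence the absolute values of the coefficients of $Q(V_N)^2$ add up to less than $4$, and those of the whole product add up to at most $4^{|\mathcal N|}\leq n^2$. Each monomial $Y_{j_1}\cdots Y_{j_k}$ takes at most four factors from each block, so
$$
j_1+\dots+j_k\leq4\sum_{N\in\mathcal N}N\leq8n.
$$
By (a), independence, and \eqref{eq:block}, the expectation in \eqref{eq:sieve} equals
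$$
\prod_{N\in\mathcal N}\mathbb E[Q(U_N)^2]+O\left(n^22^{10n}q^{-1/2}\right)
\lesssim(w/n)^{1.05}+n^22^{-5n}.
$$
The last term is $O(n^{-2})$, and the lemma follows.
\end{proof}

We can now deduce Theorem \ref{thm:image}. Since $W\geq1$, Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:ui}
\mathbb P_a[n/W(a)\geq\lambda]\lesssim\lambda^{-1.05}\qquad\text{for all }\lambda\geq1.
\end{equation}
Integrating in $\lambda$, we find that $\mathbb E_a[n/W(a)]\lesssim1$. Together with \eqref{eq:image}, this proves part (i).

For part (ii), consider any sequence of triples $(q,c,n)$ with $n\to\infty$ and $n/\log q\to0$. For each fixed $k$, properties (a) and (c), the latter with $M=0$ and $N=n$, give
$$
\mathbb E_a\Big[\Big(\frac{2(W(a)-1)}n\Big)^k\Big]
=(k+1)!+O_k\left(n^{-1}+2^{(k+2)n}q^{-1/2}\right)=(k+1)!+o(1).
$$
These are the moments of the probability density $te^{-t}$ on $(0,\infty)$, which is determined by its moments. Thus $2W/n$ converges in distribution to this density. By \eqref{eq:ui} the reciprocals are uniformly integrable, and so
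$$
\mathbb E_a\Big[\frac n{2W(a)}\Big]\longrightarrow\int_0^\infty t^{-1}\cdot te^{-t}\,dt=1.
$$
Part (ii) now follows from \eqref{eq:image}. It remains to establish Proposition \ref{prop:model}.

\section{Proof of Proposition \ref{prop:model}}\label{sec:proof}

Let $\overline F$ be an algebraic closure of $F_q$ and let $x$ be transcendental over $\overline F$. Inside an algebraic closure of $\overline F(x)$, consider
$$
T:=\{z: f^i(z)=f^j(x)\text{ for some }i,j\geq0\}.
$$
All elements of $T$ are transcendental over $\overline F$. We regard $T$ as a tree in which the parent of $z$ is $f(z)$ and the two children of $z$ are $\pm\sqrt{z-c}$. For any vertex $z$ we write $z_j:=f^j(z)$, and we let $T(z)$ consist of $z$ and all its descendants. The complement of $T(z)$ is made up of the ancestors $z_j$ with $j\geq1$ and the trees $T(-z_j)$ with $j\geq0$.

Let $L=\overline F(T)$. For every vertex $v$ the extension $L/\overline F(v)$ is Galois, and we denote its group by $G_v$. This is a pro-$2$ group, so all ramification is tame. It acts on the tree $T$ and fixes every vertex $\pm v_j$. Let $R_v$ be the closed normal subgroup of $G_v$ consisting of the elements which fix every vertex outside $T(v)$. Note that $G_v\subset G_{v_1}$ and $R_v\subset R_{v_1}$. We say that an automorphism \emph{flips} a vertex if it fixes that vertex and exchanges its children.

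For $a\in\overline F$, an \emph{inertia element at $v=a$} will mean an element $\sigma\in G_v$ of the inertia group of some place of $L$ above the point $v=a$. Every vertex is integral over $\overline F[v]$, so it has a value in $\overline F$ at this place. These values are compatible with $f$ and are preserved by $\sigma$. Put
$$
p_i:=f^i(0),\qquad P:=\{p_1,p_2,\dots\},
$$
so that $p_0=0$ and $p_1=c$. We will use three facts.
\begin{enumerate}[label=(I\arabic*)]
\item If $\sigma$ fixes a vertex $z$ whose value is not $c$, then it fixes both children of $z$.
\item If $\sigma$ fixes a vertex $z$ whose value is not in $P$, then it is trivial on $T(z)$.
\item Some inertia element at $v=c$ flips $v$.
\end{enumerate}
The first holds because the two children have different values. The second follows from the first, since no vertex of $T(z)$ has value $c$. The third holds because $\overline F(\sqrt{v-c})/\overline F(v)$ is ramified at $v=c$.

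We also need to know when $P$ contains a pair of opposite elements. Let $r=|P|$, so that $p_1,\dots,p_r$ are distinct and $p_{r+1}=p_{s+1}$ for a unique $s$ with $0\leq s<r$. Then $p_r=-p_s$. If $p_i=-p_{i'}$ with $1\leq i,i'<r$, then $p_{i+1}=p_{i'+1}$. This forces $i=i'$, hence $p_i=0$ and $p_{i+1}=p_1$, which is impossible. Thus
\begin{equation}\label{eq:opposite}
a\in P\ \text{ and }\ -a\in P\quad\Longrightarrow\quad a\in\{p_s,p_r\}.
\end{equation}
Suppose that $a$, $-a$ and $-f(a)$ all lie in $P$. Two applications of \eqref{eq:opposite} show that $f(a)=p_{s+1}$ and that $p_{s+1}\in\{p_s,p_r\}$. Since $p_{s+1}\neq p_s$, we get $r=s+1$. In other words,
\begin{equation}\label{eq:alternative}
\text{if $r\neq s+1$ and $a\in P$, then $-a\notin P$ or $-f(a)\notin P$.}
\end{equation}
Now suppose that $r=s+1$. Here $s=0$ would give $c=0$, and $s=1$ would give $c^2+c=-c$, both of which are excluded. Therefore
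\begin{equation}\label{eq:fixedcase}
\text{if $r=s+1$, then $s\geq2$, \ $-p_i\notin P$ for $1\leq i<s$, \ and $-p_j=p_s\neq c$ for $j>s$.}
\end{equation}

The first step is to flip a vertex while moving nothing outside the tree below its grandparent.

\begin{lemma}\label{lem:flip}
Every vertex $y$ is flipped by some element of $R_{y_2}$.
\end{lemma}

\begin{proof}
Choose an inertia element $\sigma$ at $y=c$ which flips $y$, and an inertia element $\rho$ at $y_1=c$ which flips $y_1$. Put
$$
\gamma:=\sigma\rho\sigma^{-1}\rho^{-1}\in G_{y_1}.
$$
At the place belonging to $\sigma$, the vertex $-y$ has value $-c\neq c$, so $\sigma$ fixes its children. Since $\rho$ exchanges $y$ and $-y$, the element $\rho\sigma^{-1}\rho^{-1}$ fixes the children of $y$. Hence $\gamma$ flips $y$.

For $j\geq1$, both $\sigma$ and $\rho$ preserve $T(-y_j)$. The values of $-y_j$ at their places are $-p_{j+1}$ and $-p_j$, respectively. If $r\neq s+1$, then \eqref{eq:alternative} and (I2) show that one of $\sigma,\rho$ is trivial on $T(-y_j)$, and hence so is $\gamma$. In this case $\gamma\in R_{y_1}\subset R_{y_2}$, as required.

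Assume from now on that $r=s+1$, so that \eqref{eq:fixedcase} applies. For $1\leq j<s$, the element $\rho$ is trivial on $T(-y_j)$, and hence so is $\gamma$. For $j>s$, the vertex $-y_j$ has value $p_s\neq c$ at both places. Its children are therefore fixed by $\sigma$ and $\rho$, and at each place one of them has value $-p_{s-1}\notin P$. Thus each of $\sigma,\rho$ is trivial below one of these two children. If they are trivial below different children, then they commute on $T(-y_j)$.

We can arrange this for all $j>s$ at once. The children of $-y_j$ are the square roots of $-(f^{j-1}(y_1)+c)$. Since $-c\notin P$ and the finite critical values of $f^i$ lie in $P$, the polynomials $f^i(X)+c$ are squarefree. They are also pairwise coprime, because $f^i(a)=-c$ implies that $f^{i'}(a)\in P$ for all $i'>i$. By Kummer theory, there is an element of $G_{y_1}$ which flips any prescribed subset of the vertices $-y_j$, $j>s$, and flips none of the others. Replacing $\rho$ by its conjugate under a suitable such element, we may assume that $\gamma$ is trivial outside $T(y_1)\cup T(-y_s)$.

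Finally, choose an inertia element $\pi$ at $y_2=c$ which flips $y_2$. At its place the vertex $-y_s$ has value $-p_{s-1}\notin P$, so $\pi$ is trivial on $T(-y_s)$. On each tree $T(-y_j)$ with $j\geq2$, one of $\gamma,\pi$ is now trivial. It follows that $\gamma\pi\gamma^{-1}\pi^{-1}\in R_{y_2}$. As $s\geq2$, the element $\gamma$ is trivial on $T(-y_1)$, so $\pi\gamma^{-1}\pi^{-1}$ is trivial on $T(y_1)$. Thus $\gamma\pi\gamma^{-1}\pi^{-1}$ agrees with $\gamma$ on $T(y_1)$, and it flips $y$.
\end{proof}

Next we show that any Galois action below a vertex can be localized in the same way.

\begin{lemma}\label{lem:local}
Let $v$ be a vertex and let $h\in G_v$. Then some element of $R_{v_4}$ agrees with $h$ on $T(v)$.
\end{lemma}

\begin{proof}
First let $h=\sigma$ be an inertia element at $v=a$. If $a\notin P$, then $\sigma$ is trivial on $T(v)$ and the identity will do. Suppose that $a\in P$. We claim that $\sigma$ is trivial on $T(u)$ for some grandchild $u$ of $v_2$.

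If $-a\notin P$, take $u=-v$. If $-f(a)\notin P$, take either child of $-v_1$. In the remaining case $r=s+1$ and $f(a)=p_{s+1}$. By \eqref{eq:fixedcase}, the vertex $-v_1$ then has value $p_s\neq c$, and we take its child with value $-p_{s-1}\notin P$. In each case the claim follows from (I1) and (I2).

By Lemma \ref{lem:flip}, the group $R_{v_4}$ contains elements flipping $v_1$ and $v_2$. It therefore contains an element $\gamma$ with $\gamma v=u$. The commutator $\sigma\gamma^{-1}\sigma^{-1}\gamma$ lies in $R_{v_4}$ by normality. It agrees with $\sigma$ on $T(v)$, because $\gamma^{-1}\sigma^{-1}\gamma$ is trivial there.

We have shown that the image of $R_{v_4}\cap G_v$ in $\mathrm{Gal}(\overline F(T(v))/\overline F(v))$ contains all the inertia groups above finite points. This image is a closed normal subgroup. Its fixed field is unramified over the affine line and tamely ramified at infinity, so it equals $\overline F(v)$ by the Riemann--Hurwitz formula. Hence the image is the whole group.
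\end{proof}

We now count orbits on finite configurations. Let $\tau$ be a finite rooted tree in which every vertex has at most two children. A \emph{fork} of $\tau$ is a vertex with two children. We call $\tau$ \emph{separated} if the depths of any two forks differ by at least $5$. An \emph{embedding} of $\tau$ at a vertex $v\in T$ is an injection $\tau\to T(v)$ which sends the root to $v$ and children to children.

\begin{lemma}\label{lem:orbits}
If $\tau$ has at most $k$ forks, then $G_v$ has at most $2^{6k}$ orbits on the embeddings of $\tau$ at $v$. If $\tau$ is separated, then there is exactly one orbit.
\end{lemma}

\begin{proof}
We dismantle $\tau$ from the bottom. Let $y$ be the parent of a deepest vertex, and obtain $\tau'$ from $\tau$ by deleting the children of $y$. We identify vertices with their images under an embedding. Each embedding of $\tau'$ has exactly two extensions to $\tau$, so $\tau$ has at most twice as many orbits as $\tau'$. The two extensions lie in the same orbit if some element of $G_v$ fixes $\tau'$ pointwise and flips $y$.

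If neither the parent nor the grandparent of $y$ is a fork, then every embedding of $\tau'$ meets $T(y_2)$ in a subset of $\{y,y_1,y_2\}$. Lemma \ref{lem:flip} then supplies such an element, and $\tau$ has the same number of orbits as $\tau'$. At most $6k$ vertices are children or grandchildren of forks, so the first assertion follows.

Now let $\tau$ be separated. By induction, $G_v$ is transitive on the embeddings of $\tau'$. It therefore suffices to find one embedding of $\tau'$ which is fixed pointwise by an element flipping $y$. By the last paragraph, we may assume that $b:=y_{j+1}$ is a fork for some $j\in\{0,1\}$. The tree $\tau$ extends at most three levels below $b$. By separation, the part of $\tau'$ in $T(b_4)$ consists only of $y$, ancestors of $y$, and a single path descending from $-y_j$.

Fix an embedding of $\tau'$, and let $\sigma$ be an inertia element at $y=c$ which flips $y$. The value of $-y_j$ is $-c$ or $-c^2-c$, and neither equals $c$ because $c\neq0,-2$. Since siblings have opposite values, every vertex has a child whose value is not $c$. By (I1), there is an infinite path descending from $-y_j$ which is fixed by $\sigma$. Change the embedding so that the path of $\tau'$ descending from $-y_j$ runs along this one. By Lemma \ref{lem:local}, some element of $R_{b_4}$ agrees with $\sigma$ on $T(b)$. This element fixes $\tau'$ pointwise and flips $y$.
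\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
The extension $L/F_q(x)$ is Galois. Choose an automorphism $\phi$ of it which acts on $\overline F$ as the $q$th power map. Since $c\in F_q$, the automorphism $\phi$ acts on the tree $T$, and it normalizes $G_x$. Let $h$ be distributed according to Haar measure on $G_x$. Put
$$
\Omega_j:=\{z\in T:f^j(z)=-x_j\},
\qquad
Z_j:=|\{z\in\Omega_j:\phi hz=z\}|.
$$
Thus $0\leq Z_j\leq|\Omega_j|=2^j$.

Let $\mathcal O$ be an orbit of $G_x$ on tuples of vertices. A given element of $\mathcal O$ is fixed by $\phi h$ with probability $1/|\mathcal O|$ if $\phi\mathcal O=\mathcal O$, and with probability zero otherwise. Hence
\begin{equation}\label{eq:burnside}
\mathbb E\,|\{\zeta\in\mathcal O:\phi h\zeta=\zeta\}|=
\begin{cases}1&\text{if }\phi\mathcal O=\mathcal O,\\0&\text{otherwise.}\end{cases}
\end{equation}

\smallskip
\emph{Proof of (a).} Let $D=2^{j_1+\dots+j_k}$. The sum $\sum_aY_{j_1}(a)\cdots Y_{j_k}(a)$ counts the $F_q$-points $(a,t_1,\dots,t_k)$ of the curve
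$$
f^{j_i}(t_i)=-f^{j_i}(a),\qquad 1\leq i\leq k.
$$
The projection of this curve to the $a$-line is finite of degree $D$. It is \'etale outside the set
$$
B:=\{a\in\overline F:-f^j(a)\in\{p_1,\dots,p_n\}\text{ for some }j<n\},
$$
and $|B|+1\leq4^n$. At most $4^nD$ points lie above $B$, and we remove them.

The geometric components of what remains are smooth and disjoint. They correspond to the orbits of $G_x$ on the generic fiber $\Omega_{j_1}\times\dots\times\Omega_{j_k}$. A component is defined over $F_q$ precisely when its orbit is stable under $\phi$, and the other components have no $F_q$-points. By \eqref{eq:burnside}, the number of components defined over $F_q$ is $\mathbb E[Z_{j_1}\cdots Z_{j_k}]$.

Consider such a component, of degree $d$ over the $a$-line. Its smooth projective model is tamely ramified, and only above $B\cup\{\infty\}$. By the Riemann--Hurwitz formula its genus $g$ satisfies $2g\leq4^nd$, and it has at most $4^nd$ points above $B\cup\{\infty\}$. Weil's theorem (see \cite[Chapter 5]{St}) states that the number of $F_q$-points on a smooth, projective, geometrically irreducible curve of genus $g$ differs from $q+1$ by at most $2gq^{1/2}$. The component therefore has $q+O(4^ndq^{1/2})$ points over $F_q$. The degrees $d$ add up to at most $D$, and (a) follows on dividing by $q$.

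\smallskip
\emph{Proof of (b).} The sets $T(x_M)$ and $T\setminus T(x_{M+4})$ are preserved by $G_x$ and by $\phi$. By Lemma \ref{lem:local}, every element of $G_x$ agrees on the first set with an element of $G_x$ which is trivial on the second. So the group induced by $G_x$ on the union of the two sets is the direct product of the groups induced on each. The restrictions of $h$ to the two sets are therefore independent. The first restriction determines $Z_j$ for $j<M$, and the second determines $Z_j$ for $j\geq M+4$.

\smallskip
\emph{Proof of (c).} Let $S=\sum_{M\leq j<N}Z_j$. Then $S^k$ counts the tuples $(\zeta_1,\dots,\zeta_k)$, with entries in $\bigcup_{M\leq j<N}\Omega_j$, which are fixed by $\phi h$. All these entries lie on the same level of $T$ as $x$, and we measure heights from this level. The paths from $x,\zeta_1,\dots,\zeta_k$ up to $x_N$ form a rooted tree with labelled leaves. We call its isomorphism class the \emph{shape} of the tuple. The shapes which occur are those in which no other path meets the path from $x$ at a height $\leq M$.

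The set of tuples of a given shape is preserved by $G_x$ and by $\phi$. An element of $G_{x_N}$ which carries $(x,\zeta_1,\dots,\zeta_k)$ to $(x,\zeta_1',\dots,\zeta_k')$ belongs to $G_x$. Hence Lemma \ref{lem:orbits} and \eqref{eq:burnside} show that each separated shape contributes exactly $1$ to $\mathbb E[S^k]$, while every other shape contributes between $0$ and $2^{6k}$.

A shape has at most $k$ forks, and their heights determine it up to $O_k(1)$ possibilities. So there are $O_k(N^{k-1})$ shapes which are not separated or have fewer than $k$ forks. Up to an error $O_k(N^{k-1})$, then, $\mathbb E[S^k]$ is the number of shapes having $k$ forks at distinct heights.

Suppose that exactly $l$ of these heights exceed $M$. The number of choices for the set of heights is
$$
\binom{N-M}l\binom M{k-l}=\frac{N^k}{k!}\binom kl\beta^l(1-\beta)^{k-l}+O_k(N^{k-1}).
$$
Moving upwards, we must choose which two paths merge at each height. The first $k-l$ mergers take place among the $k$ paths from $\zeta_1,\dots,\zeta_k$, so $l\geq1$. The last $l$ mergers take place among all of the $l+1$ remaining paths. The number of choices is
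$$
\prod_{i=l+1}^k\binom i2\prod_{i=2}^{l+1}\binom i2
=\binom{l+1}2\prod_{i=2}^k\binom i2
=l(l+1)\frac{k!\,(k-1)!}{2^k}.
$$
Consequently,
$$
\mathbb E[(2S/N)^k]=(k-1)!\sum_{l=0}^k\binom kl\beta^l(1-\beta)^{k-l}\,l(l+1)+O_k(1/N).
$$
The sum equals $k(k-1)\beta^2+2k\beta$, which gives (c).
\end{proof}

\section{Lower bounds and examples}\label{sec:examples}

We finish by discussing the sharpness of the results. The two excluded values of $c$ are genuine exceptions, as is well known (see \cite{VS}). If $q\equiv3\pmod4$, then $X^2$ permutes the squares in $F_q$, and so it has $(q+1)/2$ periodic points.

For $f=X^2-2$ we have $f(u+u^{-1})=u^2+u^{-2}$. One of the numbers $(q\pm1)/2$ is odd. Let $H$ be the subgroup of $F_{q^2}^\times$ of this order. For $u\in H$ we have $u^q\in\{u,u^{-1}\}$, so $u+u^{-1}\in F_q$. Squaring permutes $H$, and hence all of these points are periodic. There are $(|H|+1)/2\geq(q+1)/4$ of them, for every odd $q$.

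For all other $c$, part (i) of Theorem \ref{thm:image} has the right order of magnitude throughout its range.

\begin{proposition}\label{prop:lower}
Let $f=X^2+c$ with $c\in F_q\setminus\{0,-2\}$, and let $1\leq n\leq\frac1{30}\log_2q$. Then
$$
|f^n(F_q)|\geq\frac q{n+O(1)}.
$$
\end{proposition}

\begin{proof}
Parts (a) and (c) of Proposition \ref{prop:model}, with $k=1$, give
$$
\mathbb E_a[W(a)]=n+O(1)+O(2^{3n}q^{-1/2})=n+O(1).
$$
By Jensen's inequality, $\mathbb E_a[1/W(a)]\geq1/\mathbb E_a[W(a)]$. Now apply \eqref{eq:image}.
\end{proof}

Since the images $f^n(F_q)$ decrease with $n$, any improvement of Theorem \ref{thm:main} obtained by bounding them must use iterates beyond this range. The curve $f^n(X)=f^n(X')$ has degree $2^n$, so Weil's estimate for it says nothing once $n$ exceeds a fixed multiple of $\log q$. Whether the number of periodic points is always $O(q^{1-\delta})$, for some $\delta>0$ and all $c\neq0,-2$, is left open.

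\end{document}
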